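# Single-sample trust-region SQP with integrable noise: degenerate constraints and second-order limit points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize a stochastic objective subject to deterministic equality constraints, using one gradient sample per iteration. The strongest previous almost-sure convergence theorem we know for this setting needs a noise moment of order $p>1$ and uniformly full-rank Jacobians, and it gives first-order stationarity. We give a trust-region SQP method that needs only uniformly integrable noise. The rank assumption is replaced by a Łojasiewicz inequality, which every analytic or semialgebraic constraint map satisfies near its feasible points. Almost surely, every limit point is an approximate KKT point. For $C^2$ data, every limit point near which the Jacobian has constant rank is second-order stationary, although no Hessians or objective values are used. With a $p$-th moment, the average KKT residual is $\tilde O(K^{-(p-1)/(3p-2)})$, which matches the exponent of the unconstrained lower bounds. We also show that the original method of Fang, Na, Mahoney and Kolar can fail with probability one under Gaussian noise.

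## 1. Introduction

Consider
$$\min_{x\in\mathbb R^d} f(x)=\mathbb E[F(x;\xi)]\quad\text{subject to}\quad c(x)=0,$$
where $f$ and $c:\mathbb R^d\to\mathbb R^m$ are $C^1$. Let $G(x)$ be the Jacobian of $c$, and let $P(x)$ be the orthogonal projector onto $\ker G(x)$. Define the projected gradient and the KKT residual by
$$\pi(x)=P(x)\nabla f(x),\qquad r(x)=\|\pi(x)\|+\|c(x)\|.$$
Note that $\|\pi(x)\|=\min_\lambda\|\nabla f(x)+G(x)^T\lambda\|$. We call a point $x^*$:

- a *KKT point* if $r(x^*)=0$;
- an *approximate KKT (AKKT) point* if $r(x^j)\to0$ for some sequence $x^j\to x^*$;
- *second-order stationary* if it is a KKT point and, for every multiplier $\lambda$, the matrix $\nabla^2f(x^*)+\sum_i\lambda_i\nabla^2c_i(x^*)$ is positive semidefinite on $\ker G(x^*)$.

Every local minimizer is an AKKT point [10]. Without a constraint qualification, KKT points need not exist, as the problem $\min\{x:x^2=0\}$ shows.

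### Best previous results

The standard regularity assumption is the following.

**(R)** On an open convex set containing the iterates, $f$ is bounded below and $\nabla f$ and $G$ are Lipschitz. Along the iterates, $\nabla f$, $c$, $G$ and the model Hessians are bounded, and $GG^T\succeq\kappa_GI$ for some $\kappa_G>0$.

*Almost-sure convergence.* Fang, Na, Mahoney and Kolar [1] prove $r(x_k)\to0$ almost surely. They assume (R), a noise variance bounded by an affine function of $f(x_k)$, and stabilization of their merit parameter. They verify stabilization only for bounded noise. They list rank-deficient Jacobians, unbounded noise and the use of negative curvature as open directions.

Wang, Fang and Na [2] prove $r(x_k)\to0$ almost surely for a momentum method, under (R) and a bounded $p$-th noise moment with $p\in(1,2]$. To our knowledge, this is the strongest previous theorem of this type.

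*Degenerate constraints.* The methods in [3, 4] allow rank deficiency under finite variance. Their optimality guarantees are in expectation and require that a merit parameter does not degenerate. Under that condition, O'Neill and Tang [4] obtain complexity $O(\epsilon^{-4})$. Lu, Mei and Xiao [5] analyze momentum penalty methods under finite variance and a global error bound of the same form as (Ł) below. They obtain $\tilde O(\epsilon^{-4})$ for suitable error-bound exponents.

*Second-order points.* The stochastic SQP methods in [6, 7] use estimates of values, gradients and Hessians whose required accuracy calls for large batches. Saddle-avoidance results for stochastic gradient methods, such as [8, 9], use noise that excites unstable directions. The constrained version in [9] also uses exact projection onto a regular feasible set.

### What is new

Theorem 1 recovers the almost-sure conclusions of [1] and [2] for a new single-sample method, and goes further in four ways.

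1. No noise moment above the first is needed.
2. All limit points are AKKT points under a Łojasiewicz inequality alone. No constraint qualification or merit-parameter assumption is made.
3. No saddle point with negative curvature and locally constant rank is the limit of even a subsequence.
4. The rate exponent $(p-1)/(3p-2)$ holds for all $p\in(1,2]$, including for degenerate constraints. The case $p<2$ is new to our knowledge. The exponent matches the unconstrained lower bounds [11, 12].

Proposition 8 shows that the algorithm of [1] must be changed to obtain such results.

### Borrowed ideas

The subproblem is an $\ell_2$ version of Fletcher's penalty subproblem [13]. Clipped momentum is from [14]. Łojasiewicz-type conditions on the infeasibility appear in [5, 15]. Lemma 5 is the classical crossing argument, also used in [1]. Keeping a random direction for a random time is inspired by the bouncy particle sampler [16].

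## 2. Algorithm and main theorem

Write $c_k,G_k,P_k,\pi_k$ for values at $x_k$. The method uses deterministic positive sequences $a_k,\tau_k,\beta_k,\gamma_k,\varepsilon_k$, specified below, and the penalty parameters
$$\mu_0=1,\qquad \mu_k=\mu_{k-1}+\gamma_k .$$

**Algorithm.** Choose $x_1$ and a unit vector $u_0$, and set $y_0=0$. For $k=1,2,\dots$:

1. Draw one gradient sample $g_k$ at $x_k$. Set
$$\hat g_k=g_k\min\{1,\tau_k/\|g_k\|\},\qquad y_k=(1-a_k)y_{k-1}+a_k\hat g_k .$$

2. Set $\Delta_k=\min\{\beta_k,\ \gamma_k+\beta_k(\|P_ky_k\|+\|c_k\|)\}$.

3. Choose any symmetric matrix $B_k$, possibly indefinite or zero. Define
$$M_k(s)=y_k^Ts+\mu_k(\|c_k+G_ks\|-\|c_k\|),\qquad Q_k(s)=M_k(s)+\tfrac12s^TB_ks .$$
Define two Cauchy-type steps, each taken to be zero if a denominator vanishes:
$$s_k^{\rm t}=-\Delta_k\frac{P_ky_k}{\|P_ky_k\|},\qquad s_k^{\rm n}=-\min\Big\{\Delta_k,\frac{\|G_k^Tc_k\|}{\|G_k\|^2}\Big\}\frac{G_k^Tc_k}{\|G_k^Tc_k\|}.$$
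Take any $s_k$ with $\|s_k\|\le\Delta_k$ and $Q_k(s_k)\le\min\{Q_k(s_k^{\rm t}),Q_k(s_k^{\rm n})\}$.

4. Toss a coin with heads probability $\beta_k$. On heads, draw $u_k$ uniformly from the unit sphere. On tails, keep $u_k=u_{k-1}$. Set
$$t_k=\begin{cases}\beta_kP_ku_k&\text{if } y_k^TP_ku_k\le\varepsilon_k,\\ 0&\text{otherwise.}\end{cases}$$

5. Set $x_{k+1}=x_k+s_k+t_k$.

The method is defined for Jacobians of any rank, and $\|x_{k+1}-x_k\|\le2\beta_k$.

Let $\mathcal F_k$ be the history before iteration $k$, and write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$. The $k$-th coin and the $k$-th fresh direction are independent of each other and of $\mathcal F_k$. Throughout, we assume that the noise $\nu_k=g_k-\nabla f(x_k)$ satisfies $\mathbb E_k\nu_k=0$.

### Noise classes and schedules

Put $\ell_k=\log(k+2)$ and $\ell_k'=\log(\ell_k+2)$. We consider three pairs, each consisting of a noise class and a schedule.

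**Case 1: integrable noise.** Assume $\mathbb E_k(\|\nu_k\|-t)_+\le\omega(t)$ for all $k$ and $t\ge0$, where $\omega$ is deterministic, finite, nonincreasing and tends to $0$. This holds, for example, for i.i.d. samples with $\|\nabla F(x;\xi)-\nabla f(x)\|\le Z(\xi)$ and $\mathbb EZ<\infty$. Take
$$a_k=k^{-1/2},\qquad \tau_k=k^{1/8},\qquad \varepsilon_k=\omega(k^{1/9})+k^{-1/9}.$$
Choose integers $0=N_0<N_1<\cdots$ with $N_n\ge2N_{n-1}$ and $\varepsilon_{N_n}\le2^{-n}$ for $n\ge1$. For $N_{n-1}<k\le N_n$, set $\beta_k=1/N_n$ and $\gamma_k=\beta_k/n$.

**Case 2: an unknown moment, with growth.** Assume $\mathbb E_k\|\nu_k\|^p\le\sigma(1+|f(x_k)|)$ for some unknown $p>1$ and $\sigma$. This contains the noise assumptions of both [1] and [2]. Take the problem-independent schedule
$$a_k=k^{-1/2},\quad \tau_k=k^{1/8},\quad \beta_k=\frac1{k\ell_k},\quad \gamma_k=\frac{\beta_k}{\ell_k'},\quad \varepsilon_k=\frac1{(\ell'_k)^{2}}.$$

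**Case 3: a known moment order.** Assume $\mathbb E_k\|\nu_k\|^p\le\sigma$ with $p\in(1,2]$ known. Put $q=\frac{p-1}{3p-2}$ and take
$$a_k=k^{-p/(3p-2)},\quad \tau_k=k^{1/(3p-2)},\quad \beta_k=k^{q-1}\ell_k^{-4},\quad \gamma_k=\beta_k/\ell_k,\quad \varepsilon_k=k^{-q}\ell_k^2 .$$

In each case $0<\gamma_k\le\beta_k\le1$, the sequence $\beta_k$ is nonincreasing and tends to $0$, and
$$\frac{\gamma_k}{\beta_k}\to0,\quad \sum_k\gamma_k=\infty,\quad \varepsilon_k\to0,\quad \sum_k\beta_k\varepsilon_k<\infty,\quad \mu_k\beta_k=O(\varepsilon_k).\tag{1}$$
In Case 1, the two series conditions hold because the sum of $\beta_k$ over each block lies in $[\frac12,1]$. In Cases 2 and 3 they follow from the integral test. For the last condition, Cases 1 and 2 have $\beta_k\le1/k$, so $\mu_k\beta_k=O(\ell_k/k)$. Case 3 has $\mu_k\beta_k=O(k^{2q-1})$ with $q\le\frac14$.

### The theorem

Call a run *admissible* if there is $\kappa\ge1$, which may depend on the run, such that for all $k$:

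- $f(x_k)\ge-\kappa$;
- $\|\nabla f(x_k)\|$, $\|c_k\|$, $\|G_k\|$ and $\|B_k\|$ are at most $\kappa$;
- $\nabla f$ and $G$ are $\kappa$-Lipschitz on the segment $[x_k,x_{k+1}]$.

Assumption (R) without its rank condition implies admissibility. A run *satisfies* (Ł) if, for some $\theta\in(0,1)$ and $C_0<\infty$,
$$\|c_k\|^{1+\theta}\le C_0\|G_k^Tc_k\|\quad\text{for all large }k.\tag{Ł}$$
The algorithm does not use $\kappa$, $\theta$ or $C_0$.

**Theorem 1.** *In each of Cases 1–3, almost every admissible run has the following property.*

**(a)** *$G_k^Tc_k\to0$ and $\liminf_k\|\pi_k\|=0$. If $\sup_kf(x_k)<\infty$, then $\|c_k\|$ converges.*

*Almost every admissible run satisfying (Ł) also has the following properties.*

**(b)** *$c_k\to0$, $\sum_k\gamma_kr(x_k)<\infty$, and every limit point of $(x_k)$ is an AKKT point. If the nonzero singular values of the $G_k$ are bounded away from zero, then $r(x_k)\to0$.*

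**(c)** *Every limit point $x^*$ near which $G$ has constant rank is a KKT point. If also $f$ and $c$ are $C^2$ near $x^*$, then $x^*$ is second-order stationary.*

**(d)** *In Case 3, there is $C<\infty$ such that*
$$\frac1K\sum_{k=1}^Kr(x_k)\le C\,K^{-\frac{p-1}{3p-2}}\,\ell_K^5\qquad\text{for all }K\ge1.$$

*Suppose further that $\kappa,\theta,C_0$ are deterministic and valid for all runs and all $k$, and that $f(x_1)\le\kappa$. Then for each $\delta\in(0,1)$, with probability at least $1-\delta$, part (d) holds with $C$ depending only on $\delta,p,\sigma,\kappa,\theta,C_0$.*

**Corollary 2.** *Under (R), in each of Cases 1–3, $r(x_k)\to0$ almost surely. If $f$ and $c$ are $C^2$, then almost surely every limit point is second-order stationary. If, in addition, the reduced Lagrangian Hessian at each KKT point is positive definite or has a negative eigenvalue, then almost every bounded run converges to a strict local minimizer.*

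**Corollary 3.** *Let $\nabla f$ and $G$ be locally Lipschitz. Suppose $c$ is real-analytic, or $c$ is semialgebraic, or $G$ has constant rank near each feasible point. In each of Cases 1–3, almost every run with $(x_k)$ and $(B_k)$ bounded satisfies one of the following.*

1. *$\|c_k\|$ has a positive limit, and every limit point is an infeasible stationary point of $\|c\|^2$.*
2. *The run satisfies (Ł), and conclusions (b)–(d) hold.*

The first alternative cannot be omitted, since the problem may be infeasible.

## 3. The gradient estimate

This section contains the only use of the noise assumptions. We need the following consequence of Pinelis's inequality [17, Theorem 3.4]. Let $X_j$ be finitely many martingale differences in a Euclidean space. Suppose $\|X_j\|\le b$ and the conditional second moments of the $\|X_j\|$ sum to at most $V$. Then
$$\mathbb P\Big(\Big\|\sum_jX_j\Big\|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2V+2bt/3}\Big).\tag{2}$$

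**Lemma 4.** *In each case, almost every admissible run satisfies $\|y_k-\nabla f(x_k)\|\le\varepsilon_k$ for all large $k$.*

*Proof.* Since $a_1=1$, we have
$$y_k=\sum_{j\le k}w_{jk}\hat g_j,\qquad w_{jk}=a_j\prod_{i=j+1}^k(1-a_i),\qquad\sum_{j\le k}w_{jk}=1 .$$
Let $J_k=\{j:k/2<j\le k\}$. In every case $a_k=k^{-\alpha}$ with $0<\alpha<1$. Hence
$$\sum_{j\le k/2}w_{jk}\le e^{-k^{1-\alpha}/2},\qquad w_{jk}\le2a_k(1-a_k)^{k-j}\quad(j\in J_k).\tag{3}$$
The indices $j\le k/2$ therefore contribute at most $(\tau_k+\kappa)e^{-k^{1-\alpha}/2}=O(a_k\tau_k)$ to the error. For $j\in J_k$, we split $\hat g_j-\nabla f(x_k)$ into fluctuation, bias and drift.

*Fluctuation.* Put $V_j=\tau_j^2$ in Cases 1 and 2, and $V_j=\ell_j\tau_j^{2-p}$ in Case 3. This sequence is nondecreasing. Define the martingale differences
$$d_j=(\hat g_j-\mathbb E_j\hat g_j)\,\mathbf 1\{\mathbb E_j\|\hat g_j\|^2\le V_j\}.$$
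Apply (2) to $(w_{jk}d_j)_{j\in J_k}$ with $b=4a_k\tau_k$ and $V=2a_kV_k$. For an absolute constant $C_1$, with probability at least $1-2k^{-2}$,
$$\Big\|\sum_{j\in J_k}w_{jk}d_j\Big\|\le C_1\big(\sqrt{a_kV_k\ell_k}+a_k\tau_k\ell_k\big).\tag{4}$$
By Borel–Cantelli, (4) holds almost surely for all large $k$.

On an admissible run, the indicator in $d_j$ equals $1$ for all large $j$. This is immediate in Cases 1 and 2. In Case 3 it follows from
$$\mathbb E_j\|\hat g_j\|^2\le\tau_j^{2-p}\,\mathbb E_j\|g_j\|^p\le2(\kappa^p+\sigma)\tau_j^{2-p}.$$

*Bias.* We have $\|\mathbb E_j\hat g_j-\nabla f(x_j)\|\le b_j:=\mathbb E_j(\|g_j\|-\tau_j)_+$.

*Drift.* We have $\|\nabla f(x_j)-\nabla f(x_k)\|\le2\kappa(k-j)\beta_j$. By (3), $\sum_{j\in J_k}w_{jk}(k-j)\le2/a_k$.

Combining these bounds gives, for large $k$,
$$\|y_k-\nabla f(x_k)\|\le\max_{j\in J_k}b_j+O\Big(\frac{\beta_{\lceil k/2\rceil}}{a_k}+\sqrt{a_kV_k\ell_k}+a_k\tau_k\ell_k\Big).$$
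The $O(\cdot)$ term is $O(k^{-1/8}\ell_k)=o(k^{-1/9})$ in Cases 1 and 2. It is $O(k^{-q}\ell_k)=o(\varepsilon_k)$ in Case 3. It remains to bound $b_j$ for $j\in J_k$ and large $k$.

- In Case 1, $b_j\le\omega(\tau_j-\kappa)\le\omega(k^{1/9})$.
- In Case 2, $|f(x_{i+1})-f(x_i)|\le4\kappa\beta_i$ gives $|f(x_j)|=O(\ell_j)$. Thus $b_j\le\tau_j^{1-p}\mathbb E_j\|g_j\|^p=O(k^{-(p-1)/8}\ell_k)=o(\varepsilon_k)$.
- In Case 3, $b_j\le\tau_j^{1-p}\mathbb E_j\|g_j\|^p=O(k^{-q})=o(\varepsilon_k)$.

In each case the total error is at most $\varepsilon_k$ for large $k$. ∎

## 4. Proof of parts (a), (b) and (d)

**Lemma 5.** *Let $h_k\ge0$ satisfy $|h_{k+1}-h_k|\le C\beta_k$ for some constant $C$. If $\sum_{k:h_k\ge\delta}\beta_k<\infty$ for every $\delta>0$, then $h_k\to0$.*

*Proof.* Suppose $h_k\ge2\delta$. Since $\sum_j\beta_j=\infty$, there is a first $n>k$ with $h_n<\delta$. Then
$$\delta\le C\sum_{j=k}^{n-1}\beta_j\le C\sum_{j\ge k:\,h_j\ge\delta}\beta_j.$$
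This is impossible for large $k$. ∎

Applying the lemma to $h_k=(\rho-\|x_k-x^*\|)_+$, for small $\rho>0$, shows that
$$\sum_{k:\,x_k\in U}\beta_k=\infty\quad\text{for every neighborhood $U$ of a limit point }x^*.\tag{5}$$

For the rest of this section, fix an admissible run on which Lemma 4 holds. Consider only $k$ so large that
$$\|y_k-\nabla f(x_k)\|\le\varepsilon_k\le1\quad\text{and}\quad\mu_k\beta_k\le8.$$
In particular, $\|y_k\|\le2\kappa$. Put
$$\phi_k=f(x_k)+\kappa\ge0,\qquad v_k=\|c_k\|,\qquad z_k=\|G_k^Tc_k\|,$$
$$D_k=-\min\{M_k(s_k^{\rm t}),M_k(s_k^{\rm n})\},\qquad I=\{k:\mu_kz_k>8\kappa v_k\}.$$

**Lemma 6.** *There is a summable sequence $e_k\ge0$ such that*
$$\phi_{k+1}+\mu_kv_{k+1}\le\phi_k+\mu_kv_k-D_k+e_k,\tag{6}$$
$$D_k\ge\Delta_k\|P_ky_k\|\ge\gamma_k\|\pi_k\|-\beta_k\varepsilon_k,\tag{7}$$
$$D_k\ge\frac{\beta_k\mu_kz_k}{4\kappa}\ge2\gamma_kv_k\qquad(k\in I).\tag{8}$$

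*Proof.* Step 3 gives $M_k(s_k)\le-D_k+\kappa\beta_k^2$. Step 4 gives $G_kt_k=0$ and $y_k^Tt_k\le\beta_k\varepsilon_k$. Since $\|s_k+t_k\|\le2\beta_k$, Taylor's formula yields
$$\phi_{k+1}\le\phi_k+y_k^Ts_k+3\beta_k\varepsilon_k+2\kappa\beta_k^2,\qquad v_{k+1}\le\|c_k+G_ks_k\|+2\kappa\beta_k^2.$$
So (6) holds with $e_k=3\beta_k\varepsilon_k+5\kappa\mu_k\beta_k^2$, which is summable by (1).

Inequality (7) follows from $M_k(s_k^{\rm t})=-\Delta_k\|P_ky_k\|$ and $\gamma_k\le\Delta_k\le\beta_k$.

Let $k\in I$, so that $z_k>0$ and $v_k>0$. Put $h=\|s_k^{\rm n}\|$. Since $h\le z_k/\|G_k\|^2$,
$$\|c_k+G_ks_k^{\rm n}\|^2\le v_k^2-2hz_k+h^2\|G_k\|^2\le v_k^2-hz_k.$$
Hence $\|c_k+G_ks_k^{\rm n}\|\le v_k-hz_k/(2v_k)$, and
$$D_k\ge h\Big(\frac{\mu_kz_k}{2v_k}-2\kappa\Big)\ge\frac{h\mu_kz_k}{4v_k}.$$
Both terms in the minimum that defines $h$ are at least $\beta_kv_k/\kappa$:
$$\Delta_k\ge\beta_k\min\{1,v_k\}\ge\frac{\beta_kv_k}{\kappa},\qquad \frac{z_k}{\|G_k\|^2}\ge\frac{8v_k}{\kappa\mu_k}\ge\frac{\beta_kv_k}{\kappa}.$$
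This gives the first inequality in (8). The second follows from the definition of $I$ and $\gamma_k\le\beta_k$. ∎

**Proof of (a).** Put $\Psi_k=\phi_k/\mu_{k-1}+v_k\ge0$. Dividing (6) by $\mu_k\ge\mu_{k-1}\ge1$ gives
$$\Psi_{k+1}\le\Psi_k-D_k/\mu_k+e_k .$$
Since $D_k\ge0$, the sequence $\Psi_k$ converges and $\sum_kD_k/\mu_k<\infty$. If $\phi_k$ is bounded, then $v_k$ converges too, because $\mu_k\to\infty$.

By (8), $\sum_{k\in I}\beta_kz_k<\infty$. For $k\notin I$ we have $z_k\le8\kappa^2/\mu_k\to0$. Admissibility gives $|z_{k+1}-z_k|=O(\beta_k)$. Lemma 5 now yields $z_k\to0$.

By (7), $\sum_k(\gamma_k/\mu_k)\|\pi_k\|<\infty$. On the other hand,
$$\frac{\gamma_k}{\mu_k}\ge\frac{\gamma_k}{2\mu_{k-1}}\ge\frac12\log\frac{\mu_k}{\mu_{k-1}},$$
so $\sum_k\gamma_k/\mu_k=\infty$. Hence $\liminf_k\|\pi_k\|=0$. ∎

**Proof of (b).** Part (a) and (Ł) give $v_k\to0$.

The main step is to control the increase in the merit function caused by sending $\mu_k$ to infinity. Put $\Phi_k=\phi_k+\mu_{k-1}v_k\ge0$. By (6),
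$$\Phi_{k+1}\le\Phi_k+\gamma_kv_k-D_k+e_k.$$
For large $k\notin I$, condition (Ł) gives $v_k^{1+\theta}\le8\kappa C_0v_k/\mu_k$. Together with (8), this shows that for all large $k$,
$$\gamma_kv_k\le\tfrac12D_k+(8\kappa C_0)^{1/\theta}\,\gamma_k\mu_k^{-1/\theta}.\tag{9}$$
Since $\gamma_k=\mu_k-\mu_{k-1}$ and $\theta<1$,
$$\sum_k\gamma_k\mu_k^{-1/\theta}\le\int_1^\infty t^{-1/\theta}\,dt<\infty .$$
Thus $\Phi_{k+1}\le\Phi_k-D_k/2$ up to a summable term, and so $\sum_kD_k<\infty$. By (7) and (9),
$$\sum_k\gamma_kr(x_k)<\infty.\tag{10}$$

Let $\delta\in(0,1]$. If $k$ is large and $\|\pi_k\|\ge\delta$, then $\|P_ky_k\|\ge\delta/2$ and $\Delta_k\ge\beta_k\delta/2$. By (7), $D_k\ge\beta_k\delta^2/4$. Therefore
$$\sum_{k:\,\|\pi_k\|\ge\delta}\beta_k<\infty\qquad\text{for every }\delta>0.\tag{11}$$
By (5) and (11), each neighborhood of a limit point $x^*$ contains $x_k$ for infinitely many $k$ with $\|\pi_k\|<\delta$. Since $\delta$ is arbitrary and $v_k\to0$, the point $x^*$ is an AKKT point.

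Finally, suppose all nonzero singular values of the $G_k$ are at least $\sigma_0>0$. Write $G_k^+$ for the pseudoinverse. Then
$$(\mathrm{Id}-P_k)P_{k+1}=G_k^+(G_k-G_{k+1})P_{k+1},$$
which has norm at most $2\kappa\beta_k/\sigma_0$. Exchanging the indices and transposing gives the same bound for $P_k(\mathrm{Id}-P_{k+1})$. The difference of these two matrices is $P_{k+1}-P_k$. Hence $\|\pi_{k+1}-\pi_k\|=O(\beta_k)$. Lemma 5 and (11) give $\pi_k\to0$. ∎

**Proof of (d).** In Case 3 the sequence $\gamma_k$ decreases and $K\gamma_K=K^q\ell_K^{-5}$. So (d) holds with $C$ equal to the sum in (10).

For the last assertion of the theorem, note that (4) holds for all $k>\lceil2/\delta\rceil$ with probability at least $1-\delta$. On this event, every "large $k$" condition used to prove Lemma 4, Lemma 6 and (9) holds from an index $k_0$ that depends only on the listed constants. The earlier terms of (10) total at most $2\kappa k_0$, and $\Phi_{k_0}\le2\kappa+5\kappa k_0$. The summable terms above also depend only on the listed constants. Hence so does the resulting bound on (10). ∎

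## 5. Proof of part (c)

The idea is that moving for a fixed distance along a direction of negative curvature creates a projected gradient of fixed size. By (11), this cannot happen infinitely often. We first show that Step 4 holds suitable directions for long enough.

Put $T_k=\sum_{i<k}\beta_i$. Let $U$ be an open ball. Let $W=-W$ be a nonempty relatively open subset of the unit sphere, with uniform measure $|W|>0$. Call $k$ *good for* $(U,W)$ if
$$x_k\in U,\qquad u_k\in W,\qquad u_k^T\pi_k\le0,$$
and $u_j=u_k$ for all $j\ge k$ with $T_j-T_k\le1$.

**Lemma 7.** *Almost surely, if $\sum_{k:x_k\in U}\beta_k=\infty$, then infinitely many $k$ are good for $(U,W)$.*

*Proof.* Let $A_k\in\mathcal F_{k+1}$ be the event that coin $k$ shows heads and the three displayed conditions hold. Since $W$ is symmetric and $\pi_k$ is $\mathcal F_k$-measurable,
$$\mathbb P(A_k\mid\mathcal F_k)\ge\tfrac12|W|\,\beta_k\mathbf 1\{x_k\in U\}.$$
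By the conditional Borel–Cantelli lemma [18], infinitely many $A_k$ occur almost surely on the event that the series diverges.

Let $A_k'$ be the event that all coins $j>k$ with $T_j-T_k\le1$ show tails. Since $\beta_j$ is nonincreasing, the heads probabilities of these coins sum to at most $1$. For $\beta\in[0,\frac12]$ we have $1-\beta\ge4^{-\beta}$. Hence $\mathbb P(A_k'\mid\mathcal F_{k+1})\ge\frac14$ for large $k$.

Fix $N$ and put $E_N=\bigcup_{k\ge N}(A_k\cap A_k')$. For large $k\ge N$,
$$\mathbb P(E_N\mid\mathcal F_{k+1})\ge\tfrac14\mathbf 1_{A_k}.$$
By Lévy's zero–one law [18], the left side converges almost surely to $\mathbf 1_{E_N}$. So, almost surely, if infinitely many $A_k$ occur, then every $E_N$ occurs. On $A_k\cap A_k'$ the index $k$ is good. ∎

We apply Lemma 7 simultaneously to a countable family of pairs. The ball $U$ has rational center and radius, and $W=W_0\cup(-W_0)$, where $W_0$ ranges over the nonempty members of a countable base for the sphere. Fix an admissible run satisfying (Ł) on which Lemma 4 and all these instances of Lemma 7 hold. The remaining argument is deterministic, so it covers all limit points of the run at once.

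**The KKT property.** Let $x^*$ be a limit point near which $G$ has constant rank. Choose a maximal independent set of rows of $G(x^*)$. The corresponding submatrix $\hat G(x)$ spans the row space of $G(x)$ for $x$ near $x^*$. For such $x$,
$$P=\mathrm{Id}-\hat G^T(\hat G\hat G^T)^{-1}\hat G,$$
with $P=\mathrm{Id}$ if the rank is zero. Thus $r$ is continuous near $x^*$, and (b) gives $r(x^*)=0$.

**The derivative of $\pi$.** Now let $f$ and $c$ be $C^2$ near $x^*$. Then $P$ and $\pi$ are $C^1$ there. Let $\lambda$ be any multiplier at $x^*$, and put
$$H=\nabla^2f(x^*)+\sum_i\lambda_i\nabla^2c_i(x^*).$$
Since $PG^T=0$, we have $\pi(x)=P(x)[\nabla f(x)+G(x)^T\lambda]$. The bracket vanishes at $x^*$, so the Jacobian of $\pi$ satisfies $\pi'(x^*)=P(x^*)H$.

**A neighborhood with negative curvature.** Suppose, for a contradiction, that a unit vector $\bar u\in\ker G(x^*)$ has $\bar u^TH\bar u=-4\eta<0$. The function
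$$(u,x,\tilde x)\mapsto u^T\pi'(\tilde x)P(x)u$$
is continuous, is even in $u$, and equals $-4\eta$ at $(\bar u,x^*,x^*)$.

Hence there are $R\ge1$, $\rho\in(0,1)$ and a set $W$ in our family with the following property. For all $u\in W$ and all $x,\tilde x$ in the closed ball $\mathcal N$ of radius $3\rho$ about $x^*$,
$$u^T\pi'(\tilde x)P(x)u\le-3\eta,\qquad\|\pi'(\tilde x)\|\le R,\qquad r(x)\le\frac{\eta}{2R}.\tag{12}$$
Choose a rational ball $U$ with $x^*\in U\subset B(x^*,\rho)$. By (5) and Lemma 7, there are arbitrarily large good indices $k$ for $(U,W)$.

**The iterates after a good index.** Take a large good $k$ and put $u=u_k$. Let $n$ be the last index with $T_n-T_k\le\rho$. For $k\le j\le n$ we have $u_j=u$ and $\|x_j-x_k\|\le2\rho$, so $x_j\in\mathcal N$. Since $\gamma_j/\beta_j\to0$ and $\varepsilon_j\to0$, (12) gives
$$\|s_j\|\le\gamma_j+\beta_j\big(r(x_j)+\varepsilon_j\big)\le\eta\beta_j/R .$$

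Put $h_j=u^T\pi_j$, so that $h_k\le0$. Suppose $k\le j<n$ and $h_j\le0$. Then
$$y_j^TP_ju\le h_j+\varepsilon_j\le\varepsilon_j,$$
so the test in Step 4 is passed and $t_j=\beta_jP_ju$. By the mean value theorem and (12), for some $\tilde x\in[x_j,x_{j+1}]\subset\mathcal N$,
$$h_{j+1}-h_j=u^T\pi'(\tilde x)(\beta_jP_ju+s_j)\le-3\eta\beta_j+\eta\beta_j=-2\eta\beta_j .$$
By induction, $h_j\le-2\eta(T_j-T_k)$ for $k\le j\le n$.

Consequently $\|\pi_j\|\ge\eta\rho$ whenever $\rho/2\le T_j-T_k\le\rho$. The sum of $\beta_j$ over these indices is at least $\rho/2-\beta_k\ge\rho/4$. Thus
$$\sum_{j\ge k:\ \|\pi_j\|\ge\eta\rho}\beta_j\ge\rho/4$$
for arbitrarily large $k$. This contradicts (11), which proves (c) and completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 2.** Under (R), every run is admissible. Also $\|G_k^Tc_k\|\ge\sqrt{\kappa_G}\|c_k\|$, which gives (Ł) because $c_k$ is bounded. By continuity, $G$ has full row rank near every limit point. Parts (b) and (c) give the first two claims.

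Under the last hypothesis, every limit point satisfies the second-order sufficient condition with a full-rank Jacobian. It is therefore a strict local minimizer and, by the inverse function theorem, an isolated KKT point. A bounded sequence with $\|x_{k+1}-x_k\|\to0$ has a connected limit set. So the limit set is a single point. ∎

**Proof of Corollary 3.** Such a run is admissible and has $f(x_k)$ bounded. By (a), $\|c_k\|$ converges and $G_k^Tc_k\to0$. A positive limit gives the first alternative.

Otherwise, the limit set is a compact subset of $c^{-1}(0)$ that the iterates approach. It suffices to prove the inequality in (Ł) near each of its points. Indeed, the exponent can be increased wherever $\|c\|\le1$, so a finite cover then gives common constants $\theta\in(0,1)$ and $C_0$.

If $c$ is analytic or semialgebraic, so is the $C^1$ function $h=\|c\|^2$. The Łojasiewicz gradient inequality [19, 20] states that near each zero of $h$ we have $h^\vartheta\le C\|\nabla h\|$ for some $\vartheta<1$ and $C<\infty$. Since $\nabla h=2G^Tc$, this is the required inequality.

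Suppose instead that $G$ has constant rank near a feasible point. By the rank theorem, each nearby $x$ has a feasible point $\bar x$ with $\|x-\bar x\|\le C\|c(x)\|$. Then
$$c(x)=G(x)(x-\bar x)+O(\|c(x)\|^2).$$
Taking the inner product with $c(x)$ gives $\|c(x)\|\le2C\|G(x)^Tc(x)\|$ on a smaller neighborhood. ∎

## 7. The original algorithm can fail under unbounded noise

This section uses the notation of [1] and concerns its Algorithm 1, TR-StoSQP.

**Proposition 8.** *There is a problem satisfying (R), with unbiased i.i.d. noise of finite variance, on which the KKT residual of TR-StoSQP almost surely has a positive limit. This occurs in each of the following situations.*

1. *The noise is Gaussian and $\beta_k=1/((k+2)\log(k+2))$.*
2. *$\beta_k=(k+1)^{-b}$ for any given $b\in(\frac12,1]$, with a suitable symmetric noise.*

Both schedules satisfy $\sum\beta_k=\infty$ and $\sum\beta_k^2<\infty$. So the stabilization hypothesis cannot be deleted from the main theorem of [1].

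*Proof.* In coordinates $(X,Y)$, let
$$F=\tfrac12X^2-\xi Y,\qquad c=Y+\tfrac12X^2,\qquad x_0=(0,1),$$
with $\mathbb E\xi=0$. Use $B_k=\mathrm{Id}$, the parameters $\zeta=\delta=\beta_{\max}=1$, and the exact Lipschitz constants $L_{\nabla f}=L_G=1$.

Suppose $x_k=(0,Y_k)$ with $0<Y_k\le1$. Then $G_k=(0,1)$, and both the true and the estimated KKT residual equal $Y_k$. The tangential model is $u^2/2$, so the tangential step is zero. The formulas of [1] give
$$\alpha_k=\frac{\beta_k}{4(\bar\mu_{k-1}+3)},\qquad0<\bar\gamma_k\le\alpha_k\le\tfrac1{12},\qquad\Delta_k\le\alpha_kY_k,$$
and $x_{k+1}=(0,(1-\bar\gamma_k)Y_k)$. By induction all iterates have this form, so (R) holds.

The merit-parameter update enforces
$$(\xi_k-\bar\mu_k)\bar\gamma_kY_k+\tfrac12\bar\gamma_k^2Y_k^2=\mathrm{Pred}_k\le-Y_k\Delta_k+\tfrac12\Delta_k^2\le0 .$$
Hence $\bar\mu_k\ge\xi_k$. Since $\bar\mu_k$ is nondecreasing, $\bar\mu_{k-1}\ge\max_{j<k}\xi_j$.

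In situation 1, take $\xi$ standard normal. Then almost surely $\max_{j<k}\xi_j\ge\sqrt{\log k}$ for all large $k$.

In situation 2, choose $2<s<s'$ with $b+1/s'>1$. Let $\xi$ be symmetric with $\mathbb P(|\xi|>t)=t^{-s}$ for $t\ge1$. Its variance is finite, and
$$\mathbb P\Big(\max_{j<k}\xi_j\le k^{1/s'}\Big)\le\exp\big(-k^{1-s/s'}/2\big).$$
By Borel–Cantelli, almost surely $\max_{j<k}\xi_j>k^{1/s'}$ for all large $k$.

In both situations $\sum_k\alpha_k<\infty$ almost surely. Therefore $Y_k=\prod_{j<k}(1-\bar\gamma_j)$ has a positive limit. ∎

## 8. Scope

Admissibility is assumed, as the corresponding bounds are in [1–4]. The schedule in Case 1 depends on a bound $\omega$ for the noise tails, whereas Case 2 needs no problem information. Part (c) is asymptotic and gives no bound on the time needed to escape a saddle. Part (d) concerns the full KKT residual; for infeasibility alone, [4] gives faster rates under finite variance.
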